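\documentclass[10pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fa}{\mathfrak{a}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{The Morse index of non-K\"ahler Calabi--Yau metrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
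\maketitle

\begin{abstract}
Bismut--Hermitian--Einstein metrics are the pluriclosed counterparts of Calabi--Yau metrics, and they are critical points of the generalized Perelman functional $\lambda$. We solve their linear stability problem in complex dimension three. The unstable directions and the kernel of the second variation are identified with the Dolbeault groups $H^1(M,Q\otimes K^z)$, $|z-\frac12|\le\frac12$, where $Q$ is the holomorphic Courant algebroid and $K^z$ is a complex power of the canonical bundle. On a simply connected threefold the Morse index therefore depends only on the complex structure. In every dimension these groups give eigentensors, and the stability operator has the sharp lower bound $-\lambda/4$. On $S^3\times S^3$ we exhibit metrics of arbitrarily large index, as well as dynamically stable metrics which are not Bismut-flat. In particular, the assertion that every compact Bismut--Hermitian--Einstein metric is linearly stable is false.
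\end{abstract}

\section{Introduction}

By Yau's theorem \cite{Yau}, a compact K\"ahler manifold with $c_1=0$ carries Ricci-flat K\"ahler metrics. These metrics are linearly stable, and their infinitesimal deformations are computed by Dolbeault cohomology \cite{Ko,DWW}. To leave the K\"ahler world, consider a Hermitian manifold $(M,g,J)$ which is \emph{pluriclosed}, meaning that $H=-d^c\omega$ is closed, and the connections
\begin{align*}
\nabla^\pm=\nabla\pm\tfrac12 g^{-1}H .
\end{align*}
The Bismut connection $\nabla^+$ is Hermitian \cite{Bis}, and $g$ is called \emph{Bismut--Hermitian--Einstein} (BHE) if its Ricci form $\rho_B$ vanishes. Such metrics are the fixed points of the pluriclosed flow of Streets and Tian \cite{ST}, and they are the subject of non-K\"ahler Calabi--Yau theory \cite{GJS,ABLS}. For a long time all known compact examples were locally products of K\"ahler and Bismut-flat manifolds. Many other threefolds have now been found \cite{ALL,ALLR,PR}.

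Every compact BHE metric is a critical point of
\begin{align*}
\lambda(g,b)=\inf\Big\{\int_M\big(R-\tfrac1{12}|H_0+db|^2+|\nabla f|^2\big)e^{-f}dV_g\ \Big|\ \int_Me^{-f}dV_g=1\Big\},
\end{align*}
a functional which increases along the generalized Ricci flow \cite{OSW,GRF}. Transverse to the gauge directions, its second variation is $-\frac12(\triangle_L\gamma,\gamma)$ for a Lichnerowicz-type operator $\triangle_L$ on 2-tensors, see (\ref{DL}). We write $\ind(g)$ for the number of negative eigenvalues of $\triangle_L$ and $\nul(g)$ for the dimension of its kernel. The metric is \emph{linearly stable} when $\ind(g)=0$. Otherwise it is not a local maximum of $\lambda$, and it is dynamically unstable under the flow.

The stability problem for BHE metrics was taken up by Lee. He showed that Bismut-flat metrics are linearly stable \cite{L1}, and that linear stability together with integrability of the kernel implies dynamical stability \cite{L3}. In \cite{L2} he computed the second variation along variations accompanied by a deformation of the complex structure, and concluded that all compact BHE metrics are linearly stable. We will see that the remaining variations can increase $\lambda$, and that they too are governed by holomorphic data.

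Let $(M,g,J)$ be a compact non-K\"ahler BHE manifold with Lee form $\theta$ and minimizer $f$, and write $\lambda>0$ for the critical value. The connection $\nabla^-$ makes $TM\otimes\C$ into a holomorphic bundle
\begin{align}
0\longrightarrow\Lambda^{1,0}\longrightarrow Q\longrightarrow T^{1,0}\longrightarrow0, \label{ext}
\end{align}
the holomorphic Courant algebroid of \cite{Bis,GJS}. The form $\vartheta=(\theta-df)^{0,1}$ is $\db$-closed, so each $z\in\C$ defines a holomorphic line bundle
\begin{align*}
K^z=(M\times\C,\ \db+z\vartheta).
\end{align*}
If $M$ is simply connected, $K^1$ is the canonical bundle. Finally we put
\begin{align*}
e(z)=|z|^2-\re z=|z-\tfrac12|^2-\tfrac14,\qquad \D=\{z\in\C: e(z)<0\}.
\end{align*}
Our first result holds in all dimensions.

\begin{theorem}\label{T1}
Let $(M,g,J)$ be a compact non-K\"ahler BHE manifold. Then $\triangle_L\ge-\lambda/4$, and for every real number $\mu$ there is a natural injection
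\begin{align}
\bigoplus_{\lambda e(z)=\mu}H^1(M,Q\otimes K^z)\longrightarrow\ker(\triangle_L-\mu). \label{inj}
\end{align}
In particular, $g$ is linearly and dynamically unstable if $H^1(M,Q\otimes K^z)\neq0$ for some $z\in\D$.
\end{theorem}

The main result says that on a threefold there are no other unstable or neutral directions. It needs no assumption on the orbits of the canonical Killing fields.

\begin{theorem}\label{T2}
Let $(M,g,J)$ be a compact non-K\"ahler BHE manifold of complex dimension three. Then (\ref{inj}) is an isomorphism for every $\mu\le0$. Hence
\begin{align*}
\ind(g)=2\sum_{z\in\D}\dim_\C H^1(M,Q\otimes K^z),\qquad \nul(g)=2\sum_{z\in\partial\D}\dim_\C H^1(M,Q\otimes K^z),
\end{align*}
where only finitely many terms are nonzero, and $g$ is linearly stable if and only if $H^1(M,Q\otimes K^z)=0$ for all $z\in\D$.
\end{theorem}

Inside the disc these dimensions turn out to be Euler characteristics, so the index can be found without knowing the metric. As in \cite{ALL}, we call $g$ \emph{regular} if $\theta^\sharp-\nabla f$ and $J(\theta^\sharp-\nabla f)$ generate a free action of a 2-torus. Each character of this torus has a weight $z\in\C$ (Definition \ref{weight}).

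\begin{corollary}\label{C1}
In the situation of Theorem \ref{T2},
\begin{align}
\ind(g)=2\sum_{z\in\D}\sum_{q=1}^3(-1)^q\,q\,\dim_\C H^q\big(M,(T^{1,0}\oplus\Lambda^{1,0})\otimes K^z\big). \label{hodge}
\end{align}
If $M$ is simply connected, all BHE metrics on $(M,J)$ have the same index. If $g$ is regular with quotient surface $B$, then
\begin{align*}
\ind(g)=-6\,\tau(B)\,N,
\end{align*}
where $\tau(B)$ is the signature and $N$ is the number of characters with weight in $\D$.
\end{corollary}

We then evaluate the cohomology on explicit deformations of the Calabi--Eckmann threefold.

\begin{theorem}\label{T3}
The manifold $S^3\times S^3$ carries BHE structures of arbitrarily large index. It also carries a smooth path $(g_t,J_t)_{t\ge0}$ of BHE structures, Bismut-flat only for $t=0$, such that
\begin{enumerate}
\item $g_t$ is linearly unstable for all small $t>0$;
\item $-\lambda/4$ is an eigenvalue of $\triangle_L$ for some $t$;
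\item $g_t$ is linearly and dynamically stable for all large $t$.
\end{enumerate}
\end{theorem}

Thus the stability statement of \cite{L2} fails arbitrarily close to a Bismut-flat metric; Remark \ref{RL} explains the discrepancy. The bound in Theorem \ref{T1} is attained, and Theorem \ref{T2} is false in every higher dimension (Remark \ref{R4}). We do not decide dynamical stability when the index is zero and the kernel is not integrable.

Comparing a Lichnerowicz operator with a Dolbeault Laplacian goes back to Koiso \cite{Ko}; see also \cite{DWW}, and \cite{NO} for K\"ahler--Ricci solitons. Sorting eigentensors by their charge under a canonical Killing field, and counting the lowest ones by transverse cohomology, is an idea from Sasaki--Einstein geometry \cite{EST,vC}. The bound $-\lambda/4$ is analogous to that of Breitenlohner and Freedman \cite{BF}. The deformations used for Theorem \ref{T3} are the $O(d,d)$ transformations of string theory \cite{HS,GK}. Non-flat BHE metrics on $S^3\times S^3$ already appear in \cite{ALL,PR}, so the new content of Theorem \ref{T3} is the stability analysis.

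The paper is organized as follows. Section 2 collects what we need about the second variation and about BHE manifolds. In Section 3 we prove a Weitzenb\"ock formula and deduce Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1}. Section 4 contains the examples.

\section{Non-K\"ahler geometry}

\subsection{Notation}
Manifolds are compact and connected, and $n$ is the complex dimension. Inner products $(\cdot,\cdot)$, norms $\|\cdot\|$ and adjoints refer to the measure $e^{-f}dV_g$, except that $d^*$ is the usual codifferential. We write $L_X$ for the Lie derivative and extend $g$ complex bilinearly. Latin indices refer to an orthonormal frame $e_j$, and Greek indices to a unitary frame $Z_\alpha$ of $T^{1,0}$ with coframe $\zeta^\alpha$. Repeated indices are summed. The curvature convention is $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$, and $\mathring R(\gamma)_{ij}=R_{iklj}\gamma_{kl}$.

\subsection{Bismut connections}
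The torsion of $\nabla^\pm$ is $\pm H$, viewed as a vector-valued 2-form. We use the following standard identities, see \cite[Chapters 3 and 8]{GRF}:
\begin{gather}
\nabla^-_XY-\nabla^+_YX=[X,Y], \label{br}\\
R^-_{ijkl}=R^+_{klij},\qquad \Rc^+=\Rc-\tfrac14H^2-\tfrac12d^*H, \label{curv}\\
H(Z_\alpha,\Zb_\alpha)=-iJ\theta^\sharp. \label{lee}
\end{gather}
Here $d\omega^{n-1}=\theta\wedge\omega^{n-1}$, and (\ref{lee}) holds on any Hermitian manifold. If $X$ is $\nabla^\pm$-parallel, then $X$ is Killing, $dX^\flat=\pm\iota_XH$, and $L_X=\nabla^\mp_X$ on all tensors by (\ref{br}).

Given a Hermitian bundle $E$ with a unitary connection $D$ of curvature $F$, we extend $D$ to $E$-valued forms by means of $\nabla^+$.

\begin{lemma}\label{L0}
Let $f$ be any smooth function on a Hermitian manifold, and suppose that $F(Z_\alpha,\Zb_\alpha)=0$. On sections of $E$,
\begin{align*}
(D^{1,0})^*D^{1,0}-(D^{0,1})^*D^{0,1}=iD_{J(\theta^\sharp-\nabla f)}.
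\end{align*}
\end{lemma}
\begin{proof}
The two operators are $-D_{\overline\alpha}D_\alpha+f_{\overline\alpha}D_\alpha$ and $-D_\alpha D_{\overline\alpha}+f_\alpha D_{\overline\alpha}$. By the Ricci identity and (\ref{lee}), $D_\alpha D_{\overline\alpha}-D_{\overline\alpha}D_\alpha=iD_{J\theta^\sharp}$. Moreover $f_{\overline\alpha}Z_\alpha-f_\alpha\Zb_\alpha=-iJ\nabla f$.
\end{proof}

\subsection{The second variation}
The critical points of $\lambda$ are the steady generalized Ricci solitons,
\begin{align}
\Rc-\tfrac14H^2+\nabla^2f=0,\qquad d^*H+\iota_{\nabla f}H=0. \label{sol}
\end{align}
A variation $(\dot g,\dot b)$ is recorded as the 2-tensor $\gamma=\dot g-\dot b$. Let $\overline\nabla$ act by $\nabla^-$ on the first slot of $\gamma$ and by $\nabla^+$ on the second, and set
\begin{align}
\triangle_L\gamma=\overline\nabla^*\overline\nabla\gamma-2\mathring R^+(\gamma). \label{DL}
\end{align}
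This is $-2\overline{\mathcal L}_f$ in the notation of \cite{L2}. The gauge directions are the tensors
\begin{align*}
\overline{\divg}_f^*(u,v)_{ij}=-\nabla^+_iu_j-\nabla^-_jv_i ,
\end{align*}
where $u,v$ are 1-forms. The space of 2-tensors is the orthogonal sum of the gauge directions and $\ker\overline{\divg}_f$. By \cite[Theorem 1.1]{L1}, in the form recalled in \cite[Section 2.3]{L2}, the second variation at a soliton is
\begin{align}
\lambda''(\gamma)=-\tfrac12(\triangle_L\gamma,\gamma)+\tfrac12\big(\|u\|^2+\|v\|^2-(u,d\phi)\big), \label{sv}
\end{align}
where $(u,v)=\overline{\divg}_f\gamma$ and $d\phi$ is the orthogonal projection of $\frac12(u+v)$ to the exact forms.

\begin{lemma}\label{gauge}
On a soliton, every eigentensor of $\triangle_L$ with eigenvalue $\mu\le0$ lies in $\ker\overline{\divg}_f$.
\end{lemma}
\begin{proof}
The gauge directions lie in the radical of $\lambda''$. Polarizing (\ref{sv}), we see that $\triangle_L$ preserves both $\ker\overline{\divg}_f$ and the space of gauge directions. If $\gamma\ne0$ is a gauge direction, then $(u,v)\ne0$ and
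\begin{equation*}
(\triangle_L\gamma,\gamma)\ge\|u\|^2+\|v\|^2-\tfrac12\|u\|(\|u\|+\|v\|)>0.\qedhere
\end{equation*}
\end{proof}

So $\ind(g)$ is the maximal dimension of a subspace on which $\lambda''$ is positive definite, and $\ker\triangle_L$ is the space of essential infinitesimal solitonic deformations. We will use one nonlinear result.

\begin{theorem}[{\cite[Theorem 1.4]{L3}}]\label{dyn}
Suppose that a soliton is linearly stable and that every element of $\ker\triangle_L$ is tangent to a curve of solitons. Then it is dynamically stable: every generalized Ricci flow starting sufficiently close to it remains close and converges exponentially to a soliton, up to gauge transformations.
\end{theorem}

\subsection{Bismut--Hermitian--Einstein manifolds}
From now on $(M,g,J)$ is a non-K\"ahler BHE manifold. We recall the following facts from \cite[Proposition 2.6]{GJS}, \cite[Section 2.4]{L2} and \cite[Section 2]{ABLS}. The equations (\ref{sol}) hold, and
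\begin{align*}
V=\theta^\sharp-\nabla f,\qquad \xi=JV
\end{align*}
are nonzero, commuting, $\nabla^+$-parallel, holomorphic Killing fields which preserve $f$. Our $V$ is twice the field used in \cite{L2}.

The trace of (\ref{sol}) and the equation for the minimizer give $\lambda=\frac16|H|^2+\triangle f-|\nabla f|^2$. A pluriclosed metric satisfies $\frac16|H|^2=d^*\theta+|\theta|^2$, see \cite{AI}. Inserting $\theta=V^\flat+df$, we obtain
\begin{align*}
\lambda=|V|^2 .
\end{align*}

\begin{lemma}\label{Om}
Let $\Omega$ be a local $\nabla^+$-parallel $(n,0)$-form and let $b$ be a $(0,n-1)$-form. Then
\begin{align*}
\db(e^{-f}\Omega)=\vartheta\wedge e^{-f}\Omega,\quad L_V\Omega=0,\quad L_\xi\Omega=-i\lambda\Omega,\quad \db b=\overline{\zeta^\alpha}\wedge\nabla^+_{\overline\alpha}b-\theta^{0,1}\wedge b .
\end{align*}
\end{lemma}
\begin{proof}
For a complex vector field $X$, the $(n,0)$-part of $L_X\Omega$ is
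\begin{align*}
g\big(\nabla^+_\alpha X+H(X,Z_\alpha),\Zb_\alpha\big)\Omega=\big(g(\nabla^+_\alpha X,\Zb_\alpha)+i\theta(JX)\big)\Omega,
\end{align*}
by (\ref{lee}). Taking $X$ of type $(0,1)$ gives $\db\Omega=\theta^{0,1}\wedge\Omega$, which is the first formula. The next two are the cases $X=V$ and $X=\xi$. For $X$ of type $(1,0)$ we get $\partial\iota_X\Omega=\zeta^\alpha\wedge\nabla^+_\alpha(\iota_X\Omega)-\theta^{1,0}\wedge\iota_X\Omega$, whose conjugate is the last formula.
\end{proof}

Nonzero local parallel forms $\Omega$ exist because $\rho_B=0$. Hence $\db\vartheta=0$, and $K^1$ is the canonical bundle whenever $\Omega$ exists globally.

The curvature $R^+$ takes values in $\mathfrak{su}(n)$. By (\ref{curv}), the curvature $F$ of $Q=(TM\otimes\C,\nabla^-)$ is then of type $(1,1)$ with $F(Z_\alpha,\Zb_\alpha)=0$. In particular $Q$ is holomorphic. Formula (\ref{br}) shows that $T^{0,1}\cong\Lambda^{1,0}$ is a holomorphic subbundle with quotient the holomorphic tangent bundle, which is (\ref{ext}).

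\section{The index of Bismut--Hermitian--Einstein manifolds}

\subsection{A Weitzenb\"ock formula}
Let $E$ be either $Q$ or the trivial line bundle $\mathcal O$. On $E$-valued 1-forms define
\begin{align*}
(\triangle_Ea)_j=(D^*Da)_j+2F_{ij}a_i .
\end{align*}
This operator preserves types, since $F$ has type $(1,1)$. Regard a real 2-tensor $\gamma$ as the $TM$-valued form $Y\mapsto\gamma(\cdot,Y)^\sharp$. Then $\overline\nabla=D$, and $\triangle_L=\triangle_Q$ by (\ref{curv}). Taking the $(0,1)$-part is therefore a real linear isomorphism from the space of 2-tensors onto $\Omega^{0,1}(Q)$ which carries $\triangle_L$ to $\triangle_Q$.

On sections of $E$ we have $L_V=D_V$ and $L_\xi=D_\xi$. On $\Omega^{0,*}(E)$ the operators $L_V,L_\xi$ are skew-adjoint and commute with each other and with $\db,\db^*$. Consider the self-adjoint elliptic operator
\begin{align*}
P=2\Box+iL_\xi,\qquad \Box=\db\db^*+\db^*\db .
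\end{align*}

\begin{proposition}\label{W}
We have $P=D^*D$ on $\Omega^{0,0}(E)$ and on $\Omega^{0,n}(E)$, and $P=\triangle_E$ on $\Omega^{0,1}(E)$.
\end{proposition}

\begin{proof}
In degree $0$ this is Lemma \ref{L0}.

Let $a$ have degree $n$. The adjoint of the last formula in Lemma \ref{Om} is $\db^*a=-\iota_{\Zb_\alpha}(D_\alpha+V_\alpha)a$, where $V_\alpha=g(V,Z_\alpha)$. Thus
\begin{align*}
2\|\db^*a\|^2=2\|D^{1,0}a\|^2+2\re(D_{V-i\xi}a,a)+\lambda\|a\|^2 .
\end{align*}
As $\rho_B=0$, Lemma \ref{L0} applies to $\Lambda^{0,n}\otimes E$ and gives $2\|D^{1,0}a\|^2=\|Da\|^2+(iD_\xi a,a)$. Since $D_V$ and $D_\xi$ are skew-adjoint,
\begin{align*}
2(\Box a,a)=\|Da\|^2-(iD_\xi a,a)+\lambda\|a\|^2 .
\end{align*}
By Lemma \ref{Om}, $iL_\xi=iD_\xi-\lambda$ in degree $n$. So $(Pa,a)=\|Da\|^2$, as required.

We turn to degree $1$. For a section $s$ and an $E$-valued 1-form $a$, the Ricci identities are
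\begin{align*}
(D_iD_j-D_jD_i)s&=F_{ij}s-H_{ijk}D_ks,\\
(D_iD_j-D_jD_i)a_k&=F_{ij}a_k-R^+_{ijkm}a_m-H_{ijm}D_ma_k .
\end{align*}
Using $\nabla^+_iH_{ijk}=-(d^*H)_{jk}$ and $H_{ijk}(D_iD_k+D_kD_i)=0$, we deduce
\begin{align*}
D_iD_iD_js&=D_jD_iD_is+2F_{ij}D_is+(\Rc^++d^*H)_{jk}D_ks+(D_iF_{ij})s,\\
f_iD_iD_js&=D_j(f_iD_is)-(\nabla^2f+\tfrac12\iota_{\nabla f}H)_{jk}D_ks+f_iF_{ij}s .
\end{align*}
Subtract the second line from the first. The terms containing $D_ks$ cancel by (\ref{curv}) and (\ref{sol}), so $\triangle_EDs=D(D^*Ds)+Ys$ for a bundle map $Y$. Take the $(0,1)$-part and use the degree $0$ case together with $P\db=\db P$. The difference $G=\triangle_E-P$ then satisfies
\begin{align}
G\db s=Y^{0,1}s . \label{G}
\end{align}

Both $\triangle_E$ and $P$ are of Laplace type, so $G$ is self-adjoint of order at most one. Define its symbol by $G(\varphi a)=\varphi Ga+\sigma(d\varphi)a$ for complex functions $\varphi$. By (\ref{G}), $\sigma(\eta)(\eta^{0,1}\otimes s)=0$ for all real covectors $\eta$, and hence for all complex ones. The components $\eta^{1,0}$ and $\eta^{0,1}$ can now be varied independently, which shows that $\sigma(\eta)=0$ for $\eta$ of type $(1,0)$. Self-adjointness gives $\sigma(\overline\eta)=-\sigma(\eta)^*$, so $\sigma=0$ and $G$ is a bundle map. At any given point we can choose $s$ with $s=0$ and $\db s$ arbitrary. Then (\ref{G}) gives $G=0$.
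\end{proof}

\subsection{Decomposition by weights}
Let $W=V+i\xi$, a vector field of type $(0,1)$. Let $T$ be the compact torus obtained by closing the flows of $V$ and $\xi$ in the isometry group.

\begin{defn}\label{weight}
A tensor $a$ has \emph{weight} $z\in\C$ if $L_Wa=-\lambda za$. Since $L_V$ and $L_\xi$ commute and are skew-adjoint, this is equivalent to
\begin{align}
L_\xi a=i\lambda(\re z)\,a,\qquad L_Va=-i\lambda(\im z)\,a. \label{wt}
\end{align}
The weight of a character of $T$ is the weight of the tensors which transform by it. Distinct characters have distinct weights.
\end{defn}

We write $\{\cdot,\cdot\}$ for the anticommutator, and $\vartheta$ also for exterior multiplication by $\vartheta$. On $\Omega^{0,*}(E)$ we have
\begin{align}
\vartheta^*=\tfrac12\iota_W,\qquad\{\vartheta,\iota_W\}=\lambda,\qquad\{\db,\vartheta\}=0,\qquad\{\db,\iota_W\}=L_W. \label{alg}
\end{align}
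The last identity is Cartan's formula, which applies because $D_W=L_W$ on $E$. Taking adjoints gives $\{\db^*,\iota_W\}=0$, and so $[\Box,\iota_W]=[\db^*,L_W]=0$. It follows that the four operators $\db,\db^*,\vartheta,\iota_W$ commute with $P$. They also preserve weights.

Put $\db_z=\db+z\vartheta$ and $\Box_z=\{\db_z,\db_z^*\}$. By Hodge theory, the kernel of $\Box_z$ in degree $q$ is isomorphic to $H^q(M,E\otimes K^z)$.

\begin{proposition}\label{key}
Every element of $\ker\Box_z$ has weight $z$. On forms of weight $z$,
\begin{align}
P=2\Box_z+\lambda e(z). \label{main}
\end{align}
\end{proposition}
\begin{proof}
By (\ref{alg}),
\begin{align}
\{\db_z,\iota_W\}=L_W+\lambda z. \label{cartan}
\end{align}
If $\Box_za=0$, then $(L_W+\lambda z)a$ is both $\Box_z$-harmonic and $\db_z$-exact, so it vanishes. Next, (\ref{alg}) gives
\begin{align*}
2\Box_z=2\Box+\overline zL_W+zL_W^*+\lambda|z|^2,
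\end{align*}
which equals $2\Box-\lambda|z|^2$ in weight $z$. There $iL_\xi=-\lambda\re z$, and (\ref{main}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{W} we may replace $\triangle_L$ by $P$ on $\Omega^{0,1}(Q)$. Each eigenspace of $P$ is finite dimensional and $T$-invariant, so it is spanned by forms of pure weight. Since $e(z)\ge-\frac14$, formula (\ref{main}) gives the lower bound. By Proposition \ref{key}, the spaces $\ker\Box_z$ are mutually orthogonal and $P=\lambda e(z)$ on them. This gives (\ref{inj}). For $z\in\D$ the resulting tensors satisfy $\lambda''>0$, by Lemma \ref{gauge} and (\ref{sv}).
\end{proof}

\begin{remark}\label{RL}
If $a\in\Omega^{0,1}(Q)$ is $\db$-closed, then $(Pa,a)\ge0$. Indeed $P=0$ on $\ker\Box$, and $P\db s=\db D^*Ds$. This agrees with the sign found in \cite{L2} for variations which respect integrability. The proof of \cite[Proposition 1.1]{L2} takes for granted that an arbitrary variation of $(g,b)$ comes with an infinitesimal deformation of the complex structure, and this is a genuine restriction on $\gamma$. The unstable directions above solve the twisted equation $\db a=-z\vartheta\wedge a$ instead.
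\end{remark}

\subsection{Threefolds}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $a\in\Omega^{0,1}(Q)$ be a nonzero form of weight $z$ with $Pa=\mu a$ and $\mu\le0$. It suffices to show that $\Box_za=0$, since (\ref{main}) then gives $\mu=\lambda e(z)$. If $z\in\{0,1\}$, then $e(z)=0$ and this is immediate from (\ref{main}).

Suppose $z\notin\{0,1\}$. By Proposition \ref{W}, a $\mu$-eigenform of degree $0$ or $3$ is parallel. Parallel forms of degree $0$ have weight $0$, and those of degree $3$ have weight $1$ by Lemma \ref{Om}. So there are no $\mu$-eigenforms of weight $z$ in degrees $0$ and $3$. Setting $b=\db_za$, we conclude that
\begin{align*}
\db_z^*a=0,\qquad\iota_Wa=0,\qquad\vartheta\wedge b=0 .
\end{align*}
By (\ref{cartan}), $\iota_Wb=-\db_z\iota_Wa=0$. Hence $\lambda b=\{\vartheta,\iota_W\}b=0$, and $\Box_za=0$.

The sums in the theorem are finite because $\triangle_L$ is elliptic and bounded below. The factor $2$ converts complex to real dimension.
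\end{proof}

\subsection{Euler characteristics}
Here we also allow $E=T^{1,0}$ and $E=\Lambda^{1,0}$. These bundles inherit (\ref{alg}) from $Q$, so their $\Box_z$-harmonic forms again have weight $z$. Call a form \emph{horizontal} if it is killed by $\iota_W$. The operator
\begin{align*}
\db_h=\db-\lambda^{-1}\vartheta\wedge L_W
\end{align*}
sends a horizontal form $a$ to the horizontal part of $\db a$, and it equals $\db_z$ in weight $z$. Let $H^q_z(E)$ be the cohomology of $\db_h$ on horizontal forms of weight $z$, and let $\chi_z(E)=\sum_q(-1)^q\dim H^q_z(E)$.

\begin{lemma}\label{hor}
We have $H^q(M,E\otimes K^z)\cong H^q_z(E)\oplus H^{q-1}_z(E)$. Consequently
\begin{align*}
\chi_z(E)=-\sum_q(-1)^q\,q\,\dim H^q(M,E\otimes K^z).
\end{align*}
\end{lemma}
\begin{proof}
The Hodge decomposition for $\db_z$ is $T$-equivariant and the harmonic forms have weight $z$. So the cohomology is computed by the forms of weight $z$. By (\ref{alg}) and (\ref{cartan}), this complex is the direct sum of its horizontal subcomplex and the isomorphic image of that subcomplex under $\vartheta$.
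\end{proof}

\begin{lemma}\label{van}
If $n=3$ and $z\in\D$, then $\dim H^1(M,Q\otimes K^z)=-\chi_z(Q)$ and $\chi_z(\mathcal O)=0$.
\end{lemma}
\begin{proof}
Let $E$ be $Q$ or $\mathcal O$. On $\ker\Box_z$ we have $P=\lambda e(z)<0$, so $H^0$ and $H^3$ of $E\otimes K^z$ vanish by Proposition \ref{W}. By Lemma \ref{hor}, $H^0_z(E)=H^2_z(E)=0$, and hence $\dim H^1(M,E\otimes K^z)=-\chi_z(E)$. For $E=\mathcal O$ we have $P=D^*D$ in degree $1$ as well, so this dimension is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The sequence (\ref{ext}) has a $T$-invariant smooth splitting, so it induces a short exact sequence of horizontal complexes in each weight. Thus $\chi_z(Q)=\chi_z(T^{1,0})+\chi_z(\Lambda^{1,0})$. Now (\ref{hodge}) follows from Theorem \ref{T2} and Lemmas \ref{hor} and \ref{van}.

If $M$ is simply connected, then $K^1$ is the canonical bundle and $H^1(M,\mathcal O)$ injects into the Picard group. So $(M,J)$ determines $[\vartheta]$, all the bundles $K^z$, and the right side of (\ref{hodge}). Also $[\vartheta]\neq0$: if $\vartheta=\db\varphi$, then $W\varphi=\lambda$, although $W\varphi$ has integral zero. Since $b_1(M)=0$, the manifold $(M,J)$ has no K\"ahler metric, and (\ref{hodge}) applies to all of its BHE metrics.

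In the regular case, $Q$ descends to a holomorphic bundle $Q_B$ on $B$. A character of weight $z$ defines a holomorphic line bundle $\ell_z$ on $B$, whose smooth sections are the functions of weight $z$ and whose Dolbeault operator is $\db_h$. Then
\begin{align}
H^q_z(Q)=H^q(B,Q_B\otimes\ell_z),\qquad H^q_z(\mathcal O)=H^q(B,\ell_z), \label{base}
\end{align}
and these groups vanish if $z$ is not the weight of a character. Topologically $Q_B=(TB\oplus\mathbb R^2)\otimes\C$, so $\mathrm{ch}(Q_B)=6+p_1(B)$. The Riemann--Roch and signature theorems give $\chi_z(Q)=6\chi_z(\mathcal O)+3\tau(B)$. By Lemma \ref{van}, each character with weight in $\D$ contributes $-6\tau(B)$ to the index.
\end{proof}

\section{Unstable and stable examples}

\subsection{Deformations by parallel vector fields}
We recall some generalized geometry from \cite[Chapters 2 and 3]{GRF}. The bundle $TM\oplus T^*M$ has the projection $\pi$ to $TM$, and the pairing and bracket
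\begin{align*}
\langle X+\alpha,Y+\beta\rangle=\tfrac12\big(\alpha(Y)+\beta(X)\big),\qquad[X+\alpha,Y+\beta]=[X,Y]+L_X\beta-\iota_Yd\alpha+\iota_Y\iota_XH .
\end{align*}
Pairs $(g',b)$ correspond to maximal positive definite subbundles $C'_+$. If $X^\pm$ denote the lifts of $X$ to $C'_+$ and to $C'_-=(C'_+)^\perp$, then $\langle X^\pm,Y^\pm\rangle=\pm g'(X,Y)$, and the connections of $(g',H+db)$ are given by
\begin{align}
\langle[X^\mp,Y^\pm],Z^\pm\rangle=\pm g'(\nabla'^{\pm}_XY,Z). \label{gb}
\end{align}
For $(g,0)$ itself we write $C_\pm$, and $X^\pm=X\pm X^\flat$.

Let $\fa_\pm$ be spaces of $\nabla^\pm$-parallel vector fields. Assume that all elements of $\fa=\fa_+\oplus\fa_-$ commute, and that a basis of $\fa$ is pointwise independent on a dense open set. These fields preserve $g$ and $H$, and hence the measure $\nu=e^{-f}dV_g$. We lift $\fa_\pm$ to $C_\pm$. The lifts have constant pairings, and $[X^\pm,\cdot]=L_X$ for $X\in\fa_\pm$ because $dX^\flat=\pm\iota_XH$. An isometry $S$ of $(\fa,\langle\cdot,\cdot\rangle)$ extends to $TM\oplus T^*M$ by the identity on $\fa^\perp$, and $SC_+$ defines a new pair $(g_S,H_S)$.

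Near a point of the dense set, choose an $\fa$-invariant orthonormal frame $\epsilon_I$ adapted to $C_+\oplus C_-$ and containing a basis of $\fa$. The structure functions $\langle[\epsilon_I,\epsilon_{I'}],\epsilon_{I''}\rangle$ are invariant and totally skew, and they vanish if one entry lies in $\fa$. The same holds for the frame $S\epsilon_I$, whose members outside $\fa$ are unchanged. Therefore
\begin{align}
\text{the frames $\epsilon_I$ and $S\epsilon_I$ have the same structure functions.} \label{same}
\end{align}
The soliton equations can be expressed through the structure functions, the $\nu$-divergences of the fields $\pi\epsilon_I$, and the derivatives of these functions along the frame \cite{SV}. None of these data change, and we recover the known fact that $(g_S,H_S)$ is again a soliton.

\begin{proposition}\label{boost}
Let $(M,g,J)$ be BHE with $\lambda=1$, and let $A$ be a unit $\nabla^-$-parallel field which is independent of $V$ on a dense set. Define
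\begin{align*}
S_tV^+=\cosh t\,V^++\sinh t\,A^-,\qquad S_tA^-=\sinh t\,V^++\cosh t\,A^- .
\end{align*}
Let $g_t$ be the metric of $S_tC_+$, and let $J_t$ be obtained from $J$ through the isomorphism $X\mapsto\pi S_tX^+$. Then $(g_t,J_t)$ is BHE, with
\begin{align*}
V_t=\cosh t\,V+\sinh t\,A,\qquad\xi_t=\xi,\qquad\lambda(g_t)=1 .
\end{align*}
Moreover $S_t$ identifies the complexes of horizontal $Q$-valued forms of $g$ and $g_t$. The identification is equivariant under all holomorphic isometries of $g$ which preserve $A$.
\end{proposition}

\begin{proof}
Since $L_A=\nabla^+_A$, the field $A$ preserves $V,\xi,J$ and a local parallel form $\Omega$. So does $V$, by Lemma \ref{Om}. We may thus take the $C_+$-part of the invariant frame to come from a special unitary frame $Z_\alpha$ with $Z_1=(V-i\xi)/\sqrt2$. It is enough to verify the claims where such frames exist.

By (\ref{gb}) and (\ref{same}), the connections $\nabla^\pm$ of $g_t$ have the same coefficients in the new frames as those of $g$ in the old ones. So the new $\nabla^+$ preserves $J_t$, a local complex volume form, and $\pi S_tV^+$. Next, by (\ref{gb}) and skew symmetry,
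\begin{align*}
\langle[\Zb_\alpha^+,\Zb_\beta^+],X^-\rangle=g(\nabla^+_X\Zb_\alpha,\Zb_\beta)=0 .
\end{align*}
Hence $[\Zb_\alpha^+,\Zb_\beta^+]=[\Zb_\alpha,\Zb_\beta]^+$, and the span of the $\Zb^+_\alpha$ is involutive. By (\ref{same}) so is the span of the $S_t\Zb_\alpha^+$, and applying $\pi$ shows that $J_t$ is integrable. The new $\nabla^+$ is Hermitian with closed skew torsion. It is therefore the Bismut connection, and $(g_t,J_t)$ is BHE.

Write $\nu=e^{-\varphi_t}dV_{g_t}$ and $Z_{\alpha,t}=\pi S_tZ_\alpha^+$. Lemma \ref{L0} for functions reads
\begin{align*}
iJ_t(\theta_t-d\varphi_t)^\sharp=\sum_\alpha\big(Z_{\alpha,t}^*Z_{\alpha,t}-\Zb_{\alpha,t}^*\Zb_{\alpha,t}\big),
\end{align*}
with adjoints taken for $\nu$. The term $\alpha=1$ vanishes, because the real and imaginary parts of $Z_{1,t}$ commute and preserve $\nu$. The other terms do not depend on $t$. So $J_t(\theta_t-d\varphi_t)^\sharp=\xi$, that is, $(\theta_t-d\varphi_t)^\sharp=\pi S_tV^+$. This field and $V_t$ are both parallel and they differ by a gradient, which vanishes somewhere. Hence they are equal, and the formulas for $V_t,\xi_t,\lambda$ follow.

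Finally, $S_t$ identifies $C_-$ with $S_tC_-$ and fixes $\Zb_2^+,\dots,\Zb_n^+$. In our frames $\db_h$ is determined by the fields $\Zb_\alpha$, the coefficients of $\nabla^-_{\Zb_\alpha}$, and the functions $g([\Zb_\alpha,\Zb_\beta],Z_\gamma)$, for $\alpha,\beta,\gamma\ge2$. The fields are unchanged, and the remaining data are structure functions.
\end{proof}

\subsection{Deformations of the Calabi--Eckmann threefold}
Fix $c,s>0$ with $c^2+s^2=1$. Give $M=SU(2)\times SU(2)$ the product of round metrics of radii $2/c$ and $2/s$, and the Cartan form $H$ for which left-invariant fields are $\nabla^+$-parallel. Then right-invariant fields are $\nabla^-$-parallel, $f$ is constant, and $\lambda=c^2+s^2=1$. Let $J$ be a compatible left-invariant Calabi--Eckmann structure, see \cite[Chapter 8]{GRF}. It is invariant under right multiplication by a maximal torus $T_R$, and $M/T_R=\mathbb{CP}^1\times\mathbb{CP}^1$. The fields $V,\xi$ are left-invariant and $T_R$-invariant, so they generate $T_R$. Thus $g$ is regular. The right-invariant fields trivialize $Q_B$, so $Q_B=\mathcal O\otimes\mathfrak g$, where $\mathfrak g$ is the complexified adjoint representation of the group acting on the left.

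By (\ref{wt}), the weight is a linear isometry from the dual of the Lie algebra of $T_R$ to $\C$. Let $\kappa_1,\kappa_2$ be the weights of $\mathcal O(-2,0)$ and $\mathcal O(0,-2)$. They come from roots, so they are orthogonal with lengths $c$ and $s$. The form $\iota_{\overline W}\Omega$ trivializes the pullback of the canonical bundle of $B$ and has weight $-1$, so $\kappa_1+\kappa_2=1$. It follows that
\begin{align*}
\kappa_1=c^2\pm ics,\qquad\kappa_2=s^2\mp ics .
\end{align*}
We use the upper signs. The other choice conjugates the list of weights below and does not affect $e(z)$.

Let $A_1,A_2$ be unit right-invariant fields on the two factors. Together with $V$ and $\xi$ they generate a 4-torus which acts locally freely on a dense open set. Let $\mathsf S^p$ be the representation of $SU(2)$ of dimension $p+1$, with torus weights $-p,-p+2,\dots,p$. On a vector of left weight $(m_1,m_2)$ we have $L_{A_1}=icm_1/2$ and $L_{A_2}=ism_2/2$. We apply Proposition \ref{boost} to
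\begin{align*}
A=a_1A_1+a_2A_2,\qquad a_1^2+a_2^2=1 .
\end{align*}

\begin{proposition}\label{list}
For the metric $g_t$, the weights of $\bigoplus_zH^1_z(Q)$, counted with multiplicity, are the numbers $z$ and $1-z$ with
\begin{align}
z=c^2+\frac{pc^2-qs^2}{2}+\frac i2\Big(cs(2+p+q)\cosh t-(a_1cm_1+a_2sm_2)\sinh t\Big). \label{zz}
\end{align}
Here $p,q\ge0$ are integers and $(m_1,m_2)$ runs over the left weights of $\mathsf S^p\otimes\mathsf S^q\otimes\mathfrak g$.
\end{proposition}
\begin{proof}
Each $H^1_z(Q)$ is a finite-dimensional representation of the 4-torus, so it can be computed one character at a time. By Proposition \ref{boost}, the multiplicity of a character does not depend on $t$, and for $t=0$ it is given by (\ref{base}). The group $H^1(\mathbb{CP}^1\times\mathbb{CP}^1,\mathcal O(k,l))$ equals $\mathsf S^p\otimes\mathsf S^q$ if $(k,l)$ is $(-2-p,q)$ or $(p,-2-q)$, and it vanishes otherwise. At $t=0$ the corresponding weights are $z_0=(1+\frac p2)\kappa_1-\frac q2\kappa_2$ and $1-z_0$. Substituting $V_t$ and $\xi_t$ into (\ref{wt}) gives (\ref{zz}) for the first family. For the second family it gives $1-z$, after replacing $(m_1,m_2)$ by its negative.
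\end{proof}

As a check, at $t=0$ we have $4|z-\frac12|^2=(1+p)^2c^2+(1+q)^2s^2$. So only $p=q=0$ meets $\overline\D$, and it lies on the boundary. Adding $H^0_0(Q)=\mathfrak g$, we obtain $\ind(g_0)=0$ and $\nul(g_0)=36$. This is the dimension of the space of $\overline\nabla$-parallel tensors, as it must be for a Bismut-flat metric.

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T1} and Lemma \ref{hor}, each number (\ref{zz}) gives an eigenvalue $e(z)$ of $\triangle_L$. First take $(a_1,a_2)=(s,c)$, $p=0$ and $(m_1,m_2)=(2,q)$. Then
\begin{align*}
z=c^2-\frac{qs^2}2+\frac i2\,cs(2+q)e^{-t}.
\end{align*}
For large $t$ this lies in $\D$ for every integer $0\le q<2c^2/s^2$. Letting $s\to0$ gives BHE structures of arbitrarily large index.

For the path, take $c=s=1/\sqrt2$ and $(a_1,a_2)=(\frac45,\frac35)$. Formula (\ref{zz}) becomes
\begin{align}
z=\frac12+\frac{p-q}4+\frac{i\cosh t}4\Big(2+p+q-\frac{\sqrt2}5(4m_1+3m_2)\tanh t\Big). \label{path}
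\end{align}
With $p=q=0$ and $(m_1,m_2)=(2,0)$ we get the eigenvalue
\begin{align*}
e(z)=\frac14\Big(\cosh t-\frac{4\sqrt2}5\sinh t\Big)^2-\frac14 .
\end{align*}
It is negative for small $t>0$, and it equals $-\frac14$ when $\tanh t=5/(4\sqrt2)$. This proves (1) and (2).

Next we find the $\nabla^-$-parallel fields of $g_t$ for $t>0$. By Propositions \ref{W} and \ref{key}, their complexification is $H^0_0(Q)$, and $H^0_z(Q)=0$ for all other $z\in\overline\D$. As in Proposition \ref{list}, $H^0_0(Q)$ is the part of weight zero in $\bigoplus_{k,l\ge0}H^0(\mathcal O(k,l))\otimes\mathfrak g$. The real part of the weight is $-(k+l)/4$, so $k=l=0$. The imaginary part then forces $4m_1+3m_2=0$, which leaves the span of $A_1$ and $A_2$ in $\mathfrak g$. So the parallel fields form the plane $\fa_-$ spanned by $\pi S_tA_1^-$ and $\pi S_tA_2^-$. Since $M$ is simply connected, $\nabla^-$ is not flat, and by (\ref{curv}) neither is $\nabla^+$.

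We claim that no number (\ref{path}) lies in $\overline\D$ when $t$ is large. Such a number has $|p-q|\le2$, so $|m_1|,|m_2|\le\frac12(p+q)+3$ and
\begin{align*}
\frac{\sqrt2}5|4m_1+3m_2|\le\frac{7\sqrt2}{10}(p+q+6).
\end{align*}
As $7\sqrt2<10$, the bracket in (\ref{path}) is at least $1$ for all $t$, apart from finitely many $(p,q,m_1,m_2)$. For each exception the bracket has a nonzero limit as $t\to\infty$, because $\sqrt2$ is irrational. Hence $|\im z|>\frac12$ in all cases once $t$ is large, which proves the claim. The disc is symmetric under $z\mapsto1-z$, so $H^1_z(Q)=0$ for all $z\in\overline\D$. Theorem \ref{T2} and Lemma \ref{hor} now give
\begin{align*}
\ind(g_t)=0,\qquad\nul(g_t)=2\dim_\C H^0_0(Q)=4 .
\end{align*}

Let $\fa_+$ be the span of $V_t$ and $\xi$. Then $\fa_+\oplus\fa_-$ is the Lie algebra of the 4-torus, so the construction of Section 4.1 applies to $g_t$. It produces a family of solitons parametrized by $S\in O(2,2)$. The tangent vectors of this family at $g_t$ form the space $\fa_-^\flat\otimes\fa_+^\flat$. These tensors are divergence-free and lie in the radical of $\lambda''$, so they belong to $\ker\triangle_L$. They fill it, since both spaces have dimension $4$. Theorem \ref{dyn} gives (3).
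\end{proof}

\begin{remark}\label{R4}
Let $M$ be one of the unstable threefolds above, and let $X$ be a flat complex torus. Multiplying an unstable tensor on $M$ by an eigenfunction on $X$ adds the two eigenvalues. So the index of the BHE manifold $M\times X$ tends to infinity as $X$ is scaled up, while the holomorphic bundles $Q$ and $K^z$ do not change. Hence Theorem \ref{T2} fails in every complex dimension $n\ge4$.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AI} B. Alexandrov, S. Ivanov, \emph{Vanishing theorems on Hermitian manifolds}, Differential Geom. Appl. 14 (2001).
\bibitem{ABLS} V. Apostolov, G. Barbaro, K.-H. Lee, J. Streets, \emph{Rigidity results for non-K\"ahler Calabi--Yau geometries on threefolds}, arXiv:2408.09648.
\bibitem{ALL} V. Apostolov, A. Lahdili, K.-H. Lee, \emph{Pluriclosed 3-folds with vanishing Bismut Ricci form: General theory in the quasi-regular case}, arXiv:2601.04937.
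\bibitem{ALLR} V. Apostolov, A. Lahdili, K.-H. Lee, F. Rochon, \emph{A gluing construction of $Z$-extremal K\"ahler metrics and new examples of Bismut Hermitian-Einstein 3-folds}, arXiv:2609.25250.
\bibitem{Bis} J.-M. Bismut, \emph{A local index theorem for non K\"ahler manifolds}, Math. Ann. 284 (1989).
\bibitem{BF} P. Breitenlohner, D. Freedman, \emph{Stability in gauged extended supergravity}, Ann. Physics 144 (1982).
\bibitem{DWW} X. Dai, X. Wang, G. Wei, \emph{On the stability of Riemannian manifold with parallel spinors}, Invent. Math. 161 (2005).
\bibitem{EST} R. Eager, J. Schmude, Y. Tachikawa, \emph{Superconformal indices, Sasaki-Einstein manifolds, and cyclic homologies}, arXiv:1207.0573.
\bibitem{GJS} M. Garcia-Fernandez, J. Jordan, J. Streets, \emph{Non-K\"ahler Calabi-Yau geometry and pluriclosed flow}, arXiv:2106.13716.
\bibitem{GRF} M. Garcia-Fernandez, J. Streets, \emph{Generalized Ricci Flow}, University Lecture Series 76, Amer. Math. Soc., 2021.
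\bibitem{GK} A. Giveon, E. Kiritsis, \emph{Axial-vector duality as a gauge symmetry and topology change in string theory}, Nuclear Phys. B 411 (1994).
\bibitem{HS} S. F. Hassan, A. Sen, \emph{Marginal deformations of WZNW and coset models from $O(d,d)$ transformations}, Nuclear Phys. B 405 (1993).
\bibitem{Ko} N. Koiso, \emph{Einstein metrics and complex structures}, Invent. Math. 73 (1983).
\bibitem{L1} K.-H. Lee, \emph{Stability and moduli space of generalized Ricci solitons}, arXiv:2303.00149.
\bibitem{L2} K.-H. Lee, \emph{The linear stability of non-K\"ahler Calabi-Yau metrics}, arXiv:2401.06867.
\bibitem{L3} K.-H. Lee, \emph{Dynamical stability of pluriclosed and generalized Ricci solitons}, arXiv:2504.12525.
\bibitem{NO} K. Naff, T. Ozuch, \emph{Linear stability and instability of K\"ahler Ricci solitons}, arXiv:2511.15885.
\bibitem{OSW} T. Oliynyk, V. Suneeta, E. Woolgar, \emph{A gradient flow for worldsheet nonlinear sigma models}, Nuclear Phys. B 739 (2006).
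\bibitem{PR} F. Podest\`a, A. Raffero, \emph{New inhomogeneous Bismut Hermitian-Einstein threefolds with large symmetry group}, arXiv:2610.37102.
\bibitem{SV} P. \v Severa, F. Valach, \emph{Courant algebroids, Poisson--Lie T-duality, and type II supergravities}, Comm. Math. Phys. 375 (2020).
\bibitem{ST} J. Streets, G. Tian, \emph{A parabolic flow of pluriclosed metrics}, Int. Math. Res. Not. (2010).
\bibitem{vC} C. van Coevering, \emph{Deformations of Killing spinors on Sasakian and 3-Sasakian manifolds}, arXiv:1301.3479.
\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).
\end{thebibliography}

\end{document}
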